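# A Short Proof of the Competitiveness of Geometric Slicing for KV-Cache Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Large Language Model (LLM) inference, a request needs more Key-Value (KV) cache with every token it generates, and its length is unknown until it stops. Feng, Yang and Zhang (2026) showed that their Geometric Slicing Algorithm (GSA) is nevertheless $61.92$-competitive for total flow time, and $32$-competitive when memory is large. Their proof partitions the jobs into classes and passes through a second, clairvoyant algorithm.

We give a self-contained proof of about one page. It charges the cost of GSA to jobs and pairs of jobs, and pays for the charges with one geometric series. The resulting bound is strictly smaller than the original one for every scaling factor and every degree of parallelism. Without changing the algorithm, it gives ratios $45$ and $18$, which a second geometric series lowers to $29.66$ and $12.71$. The same charging recovers the clairvoyant guarantees $10.67$ and $6.75$.

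## 1. Introduction

An LLM server decodes many requests at once and keeps a KV cache for each of them in GPU memory. Two features make scheduling these requests difficult. First, each cache grows as its request advances, so a batch that fits now may overflow later. Second, the scheduler is *non-clairvoyant*: it learns the length of a response only when the response ends. It can free memory by killing a request, but the work done on that request is then lost.

Feng, Yang and Zhang (2026), henceforth FYZ, gave the first constant-competitive algorithm for a batch of requests with a common prompt length. Their algorithm, GSA, offers every unfinished job a time slice, staggers the slices to save memory, and repeats with slices $\alpha$ times longer. Their main theorem (FYZ, Theorem 2) states that for every $\alpha>1$ its competitive ratio is at most

$$
\Big(2+\frac{2}{\alpha-1}\Big)\Big(\alpha^2\Big(1+\frac{2}{k_{\min}}\Big)+\alpha+\frac{\alpha}{\alpha-1}\Big), \tag{1}
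$$

where $k_{\min}\ge1$ is the smallest degree of parallelism used on the instance. The algorithm takes a few lines to describe, but the proof of (1) takes eight lemmas and an intermediate approximation theorem. This raises a question:

> *Can GSA be compared with the optimal schedule directly, with no loss in the guarantee?*

### 1.1 Our Contributions

We show that it can, and that the direct comparison gives better constants.

> **Main Result (I).** Three elementary lemmas and one counting step prove a bound strictly below (1), for the same algorithm and for all $\alpha$ and $k_{\min}$ (Theorem 1).

The clairvoyant Geometric Batching Algorithm (GBA) of FYZ plays no part in this proof. Its guarantee becomes a by-product.

> **Main Result (II).** The same argument, with each pair of jobs charged once, proves the approximation guarantee of GBA (Theorem 2).

| Algorithm | Instances | This work | FYZ |
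|---|---|---|---|
| GSA | general | $45$ (Theorem 1), $29.66$ (Corollary 1) | $61.92$ |
| GSA | large memory | $18$ (Theorem 1), $12.71$ (Corollary 1) | $32$ |
| GBA | general | $10.67$ (Theorem 2) | $10.67$ |
| GBA | large memory | $6.75$ (Theorem 2) | $6.75$ |

*Table 1. Ratios for suitable choices of $\alpha$. Large memory means $k_{\min}\to\infty$.*

### 1.2 Overview of the Techniques

**Charging Pairs of Jobs.** A phase of GSA with $N$ jobs keeps at most $N$ jobs waiting, for a time linear in $N$. Its cost is therefore covered by one charge per job and one charge per pair. Over all phases, a job is charged a constant times its length. A pair is charged a constant times the memory-time area of *either* of its members, divided by the memory budget.

**Letting the Optimum Choose the Member.** For each pair we use the member that finishes first in the optimal schedule. The optimum has to supply the area of that job before the other job finishes, so it pays the same charge up to a constant. No sorting or grouping of jobs by length is needed.

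**What Is Kept and What Is Removed.** Lemmas 1 and 2 below are inequalities of FYZ, and we prove both in full. Lemma 3 and the counting step replace the rest of their analysis. This removes the job classes, the within-class and between-class bounds, the ladder, spillover and prefix terms, the ceiling inequality, the monotonicity arguments by differentiation, and the passage through GBA.

### 1.3 Further Related Work

**Non-Clairvoyant Scheduling.** Summing delays over pairs of jobs is the method by which Motwani, Phillips and Torng (1994) analyze round-robin, and our proof adapts it. Restarting with geometrically growing guesses goes back to Shmoys, Wein and Williamson (1995). For total completion time without a memory constraint, Jäger et al. (2022) find the exact ratio of this strategy on one machine and bound it on parallel machines. They also note that a comparison with round-robin easily gives a weaker constant.

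**Area Bounds.** The two inequalities in Lemma 2 correspond to the height and squashed-area bounds for parallel tasks (Turek et al., 1994). Their use for the memory-time area of a growing cache follows FYZ.

**Scheduling for LLM Inference.** The model originates with Jaillet et al. (2025). Chen, Ye and Zhou (2025) obtain a logarithmic non-clairvoyant ratio for large memory.

The closest later work is by Feng, Liu, Yang and Zhang (2026), who achieve a constant ratio for arbitrary prompt lengths by routing jobs among three branches. Two branches use a $36$-competitive scheduler for fixed-width rectangles. Its analysis, like ours, bounds the time of a job's own attempts by a geometric series and its waiting time by area. The third branch is a $236/3$-competitive variant of geometric slicing for jobs whose responses are longer than their prompts. Their model is more general than ours, but these guarantees concern other algorithms and do not give (1). We know of no proof of (1) besides the original one.

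Kong et al. (2026) and Bao (2026) give better clairvoyant algorithms for large memory. Bao also proves a lower bound of $2$ for non-clairvoyant schedulers.

## 2. Preliminaries

**Jobs and Memory.** We use the model of FYZ. There are $n$ jobs, all present at time $0$, and an integer memory budget $M$. The jobs share an integer prompt length $s\ge0$. Job $j$ has an integer response length $o_j$ with $1\le o_j\le M-s$.

In each round $t=0,1,\dots$, every active job decodes one token. A job decoding its $u$-th token occupies $s+u$ units of memory, and the total in a round may not exceed $M$. Between rounds the scheduler may kill, start and restart jobs. A killed job loses all its tokens. If job $j$ decodes its $o_j$-th token in round $t$, its completion time is $t+1$.

**Objective and Benchmark.** The total flow time is the sum of the completion times. Equivalently, each round costs the number of jobs unfinished at its start. We write $\mathrm{OPT}$ for the least total flow time of a feasible schedule, and use the name of an algorithm for its total flow time. A non-clairvoyant algorithm learns $o_j$ only when job $j$ completes. It is $\Gamma$-competitive if its total flow time is always at most $\Gamma\cdot\mathrm{OPT}$.

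**Memory-Time Area.** A run of $x$ tokens occupies $s+1,\dots,s+x$ units in turn. Its *mean memory* and its *area* are

$$
\mu(x)\triangleq s+\frac{x+1}{2},\qquad A(x)\triangleq x\,\mu(x).
$$

For $\alpha>1$, the inequality $x\le\alpha y$ implies $\mu(x)\le\alpha\,\mu(y)$.

## 3. Geometric Slicing Algorithm

This section recalls the algorithm of FYZ, proves the one fact we need about its subroutine, and states the main theorem.

### 3.1 Subroutine: Staggered Pipeline

The subroutine $\mathrm{SPS}$ takes a list of jobs, a degree of parallelism $k$ and a slice length $\tau$, both positive integers. The job in position $i=0,1,\dots$ receives a slot of $\tau$ rounds, beginning $\lfloor i\tau/k\rfloor$ rounds after the call. It is killed if it is unfinished when its slot ends. A call on $N\ge1$ jobs therefore lasts at most

$$
\tau+(N-1)\,\frac{\tau}{k} \tag{2}
$$

rounds.

Let $\mathsf{Peak}(k,\tau)$ be the largest memory usage in any round when the list is infinite and every job fills its slot. For $\tau\le M-s$, put

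$$
k^*(\tau)\triangleq\max\{k\ge1:\ \mathsf{Peak}(k,\tau)\le M\}.
$$

The set is nonempty because $\mathsf{Peak}(1,\tau)=s+\tau$. It is finite because the first $k$ slots all contain round $\tau-1$. A finite list and early completions only reduce memory usage, so every call with parallelism $k^*(\tau)$ is feasible.

**Lemma 1 (Packing Efficiency; FYZ, Lemma 4).** *For every integer $1\le\tau\le M-s$,*

$$
\frac{\tau}{k^*(\tau)}<\Big(1+\frac{2}{k^*(\tau)}\Big)\frac{A(\tau)}{M}.
$$

*Proof.* Fix $k\ge1$ and a round of the infinite pipeline, and let $i$ be the first active position. Its job is decoding at most its $\tau$-th token. Position $i+r$ starts at least $\lfloor r\tau/k\rfloor$ rounds after position $i$. If it is active, it is therefore decoding at most its $(\tau-\lfloor r\tau/k\rfloor)$-th token, which forces $r<k$. Hence

$$
\mathsf{Peak}(k,\tau)\le\sum_{r=0}^{k-1}\big(s+\tau-\lfloor r\tau/k\rfloor\big). \tag{3}
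$$

Add the term $r=k$, which equals $s\ge0$, and pair $r$ with $k-r$. Since $\lfloor r\tau/k\rfloor+\lfloor(k-r)\tau/k\rfloor\ge\tau-1$, the $k+1$ terms have average at most $\mu(\tau)$. Thus $\mathsf{Peak}(k,\tau)\le(k+1)\mu(\tau)$.

Parallelism $k^*(\tau)+1$ is infeasible, so $M<(k^*(\tau)+2)\,\mu(\tau)$. Multiplying by $\tau/(k^*(\tau)M)$ gives the claim. $\square$

**Remark 1.** FYZ express $\mathsf{Peak}$ by a closed formula, which they obtain from the lattice-point form of this classical pairing. Our analysis does not need the formula, but it is easy to see that the definitions agree. Equality holds in (3) in round $\tau-1$. The two paired floors sum to $\tau$ for $\gcd(k,\tau)+1$ values of $r\in\{0,\dots,k\}$, and to $\tau-1$ for the others. This gives their formula, $\mathsf{Peak}(k,\tau)=k\mu(\tau)+(\tau-\gcd(k,\tau))/2$. In particular $k^*(\tau)$ is $\lfloor M/\mu(\tau)\rfloor$ or one less, and is computable in polynomial time.

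### 3.2 Algorithm Overview and Competitive Ratio Guarantee

**Algorithm Overview.** Given $\alpha>1$, let $\ell=\lfloor\log_\alpha(M-s)\rfloor$ and $\beta=(M-s)/\alpha^\ell$, so that $1\le\beta<\alpha$. For $0\le p\le\ell$, define

$$
\tau_p\triangleq\lfloor\beta\alpha^p\rfloor,\qquad k_p\triangleq k^*(\tau_p).
$$

> **GSA.** Run phases $p=0,1,\dots$ back to back until no job remains. In phase $p$, call SPS with parallelism $k_p$ and slice length $\tau_p$ on the set $\mathcal T_p$ of all unfinished jobs, listed in any order.

Since $\tau_\ell=M-s$, every job completes by phase $\ell$. Let $k_{\min}\triangleq\min\{k_p:\mathcal T_p\neq\emptyset\}$, and abbreviate

$$
c\triangleq\frac{\alpha^2}{\alpha-1},\qquad \rho\triangleq1+\frac{2}{k_{\min}}\le3.
$$

**Theorem 1 (Competitive Ratio of GSA).** *For every $\alpha>1$ and every instance,*

$$
\mathrm{GSA}\le c\,(1+2\alpha\rho)\cdot\mathrm{OPT}.
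$$

*For $\alpha=3/2$, the factor is at most $45$ and tends to $18$ as $k_{\min}\to\infty$.*

**Comparison with the Original Bound.** In this notation, (1) equals

$$
c\,\Big(\frac{2\alpha}{\alpha-1}+2\alpha\rho\Big).
$$

As $2\alpha/(\alpha-1)>1$, Theorem 1 implies (1) for all $\alpha$ and $k_{\min}$, and with it both numerical claims of FYZ. Their choice $\alpha=(7+\sqrt{13})/6$ now gives $47.24$ in place of $61.92$. Their choice $\alpha=2$ for large memory gives $20$ in place of $32$.

## 4. Competitive Ratio Analysis of GSA

Fix an optimal schedule, and number the jobs so that its completion times satisfy $C_1^*\le\dots\le C_n^*$. This numbering is used only in the analysis.

### 4.1 Key Steps and Technical Lemmas

**Step 1: What the Optimum Pays.** Each completion time covers the length of the job and the area of all jobs completed up to that point.

**Lemma 2 (Length and Area Bounds).** *For every job $j$,*

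$$
o_j\le C_j^*\qquad\text{and}\qquad\frac1M\sum_{i\le j}A(o_i)\le C_j^*.
$$

**Step 2: What GSA Offers to One Job.** All the slices given to a job are, together, within a constant factor of one successful run, in both length and area.

**Lemma 3 (Geometric Sum).** *For every job $j$,*

$$
\sum_{p:\,j\in\mathcal T_p}\tau_p\le c\,o_j
\qquad\text{and}\qquad
\sum_{p:\,j\in\mathcal T_p}A(\tau_p)\le\alpha c\,A(o_j).
$$

**Step 3: Counting Pairs.** We distribute the cost of each phase over its jobs and pairs of jobs, and apply the three lemmas.

### 4.2 Proofs in the Analysis of GSA

*Proof of Lemma 2.* Job $j$ needs $o_j$ rounds. Jobs $1,\dots,j$ each make a complete run within the first $C_j^*$ rounds, and each round supplies at most $M$ units of memory. $\square$

*Proof of Lemma 3.* Let $q$ be the phase in which $j$ completes. Then $\beta\alpha^{q-1}<o_j$. For $q=0$ this holds because $\beta<\alpha$. For $q\ge1$ it holds because the integer $o_j$ exceeds $\tau_{q-1}=\lfloor\beta\alpha^{q-1}\rfloor$. Consequently,

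$$
\tau_p\le\alpha^{-(q-p)}\cdot\alpha\,o_j\qquad(0\le p\le q). \tag{4}
$$

Summing over $p$ gives the first inequality. By (4) we also have $\mu(\tau_p)\le\alpha\,\mu(o_j)$, so

$$
\sum_{p\le q}A(\tau_p)\le\alpha\,\mu(o_j)\sum_{p\le q}\tau_p\le\alpha c\,A(o_j).\qquad\square
$$

*Proof of Theorem 1.* Let $N_p=|\mathcal T_p|$. Each round of phase $p$ costs at most $N_p$, and (2) bounds the number of rounds. Since $N_p(N_p-1)$ is twice the number of pairs in $\mathcal T_p$,

$$
\begin{aligned}
\mathrm{GSA}
&\le\sum_p\Big(N_p\,\tau_p+N_p(N_p-1)\frac{\tau_p}{k_p}\Big)\\
&=\sum_j\Big(\sum_{p:\,j\in\mathcal T_p}\tau_p+2\sum_{i<j}\ \sum_{p:\,i,j\in\mathcal T_p}\frac{\tau_p}{k_p}\Big)\\
&\le\sum_j\Big(\sum_{p:\,j\in\mathcal T_p}\tau_p+\frac{2\rho}{M}\sum_{i<j}\ \sum_{p:\,i\in\mathcal T_p}A(\tau_p)\Big)&&\text{(Lemma 1)}\\
&\le\sum_j\Big(c\,o_j+\frac{2\alpha\rho c}{M}\sum_{i<j}A(o_i)\Big)&&\text{(Lemma 3)}\\
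&\le c\,(1+2\alpha\rho)\sum_jC_j^*&&\text{(Lemma 2)}.
\end{aligned}
$$

For $\alpha=3/2$, the factor is $\frac92(1+3\rho)$. It equals $45$ at $\rho=3$ and tends to $18$ as $\rho\to1$. $\square$

This completes the proof of the main theorem. Summing the linear and quadratic parts of the area separately improves the constants further.

**Corollary 1 (Sharper Constants).** *For every $\alpha>1$ and every instance,*

$$
\mathrm{GSA}\le c\,(1+2\lambda\rho)\cdot\mathrm{OPT},\qquad\text{where }\lambda\triangleq\max\Big\{1,\frac{\alpha^2}{\alpha+1}\Big\}.
$$

*For $\alpha=(1+\sqrt5)/2$, the factor is at most $7(2+\sqrt5)<29.66$ and tends to $3(2+\sqrt5)<12.71$ as $k_{\min}\to\infty$.*

*Proof.* Squaring (4) and summing gives

$$
\sum_{p\le q}\tau_p^2\le\frac{\alpha^4}{\alpha^2-1}\,o_j^2\le\lambda c\,o_j^2.
$$

Since $A(x)=(s+\frac12)x+\frac12x^2$, the second inequality of Lemma 3 holds with $\lambda c$ in place of $\alpha c$. The proof of Theorem 1 is otherwise unchanged. For $\alpha=(1+\sqrt5)/2$ we have $\lambda=1$ and $c=2+\sqrt5$. $\square$

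## 5. Approximation Guarantee in the Clairvoyant Environment

GBA uses the same $\tau_p$ and $k_p$ as GSA, but it knows the response lengths. It runs job $j$ only in the phase $q_j$ determined by $\beta\alpha^{q_j-1}<o_j\le\beta\alpha^{q_j}$. In this section, $k_{\min}$ and $\rho$ refer to the phases in which GBA runs a job.

**Theorem 2 (Approximation Ratio of GBA; FYZ, Theorem 3).** *For every $\alpha>1$ and every instance,*

$$
\mathrm{GBA}\le(c+\alpha^2\rho)\cdot\mathrm{OPT}.
$$

*The factor is at most $32/3$ for $\alpha=4/3$. For $\alpha=3/2$, it tends to $6.75$ as $k_{\min}\to\infty$.*

*Proof.* By (2), job $j$ completes by time

$$
\sum_{p\le q_j}\tau_p+\sum_{i\text{ before }j}\frac{\tau_{q_i}}{k_{q_i}},
$$

where the second sum runs over the jobs in earlier phases or in earlier positions of the same phase. Inequality (4) holds with $q=q_j$, so the first sum is at most $c\,o_j$.

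Across all the second sums, each pair $i<j$ contributes one term $\tau_p/k_p$, with $p=\min\{q_i,q_j\}$. By (4), $\tau_p\le\alpha o_i$, and hence $A(\tau_p)\le\alpha^2A(o_i)$. Lemmas 1 and 2 now give

$$
\mathrm{GBA}\le\sum_j\Big(c\,o_j+\frac{\alpha^2\rho}{M}\sum_{i<j}A(o_i)\Big)\le(c+\alpha^2\rho)\cdot\mathrm{OPT}.
$$

The numerical values follow by substitution. $\square$

## 6. Conclusion and Future Directions

Once the spacing of the pipeline is expressed in terms of area, geometric slicing can be analyzed one pair of jobs at a time, as round-robin is. This yields the guarantee of FYZ for every scaling factor, with smaller constants.

We do not claim that these constants are tight. The proof charges every job for the whole of its last phase, and it uses the two bounds of Lemma 2 separately. Determining the exact ratio of GSA is a natural next step. It would also be interesting to find an equally short argument for arbitrary prompt lengths.
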